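# A short proof that ordered tree-pushdown systems preserve recognizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente, Parys, Salvati and Walukiewicz proved that, in an alternating ordered tree-pushdown system of order $n$, the predecessors of a regular set form a regular set, computable in $n$-fold exponential time. We give a short, self-contained proof, including the time bound. The main observation is that the lookahead of these systems disappears once predicates may take trees of higher order as parameters. The rules, their patterns and the target automaton then all become Horn clauses of a single shape. One closure condition on deterministic transition tables gives both the algorithm and the two directions of its correctness.

## 1. Introduction

### The theorem

Fix $n\ge 1$ and a finite ranked alphabet. Every letter and every variable has an *order* in $\{1,\dots,n\}$. Terms are finite, and the order $\operatorname{ord}(u)$ of a term is that of its root symbol. A *tree* is a term without variables. A *substitution* replaces variables by trees of the same order. An expression is *linear* if no variable occurs in it twice. Bars denote tuples, and maps and relations apply to tuples componentwise.

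An *alternating ordered tree-pushdown system of order $n$* consists of a finite set $P$ of control locations and finitely many rules $p,l\to S,r$. Here $p\in P$ and $S\subseteq P$, the term $l$ is linear, and every variable of the term $r$ occurs in $l$. Call a term *$r$-ground* if it shares no variable with $r$. The left-hand side $l$ has one of the forms

$$
\text{shallow: } a(u_1,\dots,u_m),\qquad
\text{deep: } a(u_1,\dots,u_k,\,b(v_1,\dots,v_{m'}),\,u_{k+1},\dots,u_m),
$$

where each $u_i$ and each $v_j$ is a variable or is $r$-ground. The subterm $b(v_1,\dots,v_{m'})$ is the *lookahead*. Deep rules obey the *ordering condition*: if $\operatorname{ord}(u_i)\le\operatorname{ord}(b)$, then $u_i$ is $r$-ground.

A *configuration* is a pair $(p,t)$ of a control location and a tree. For a set $C$ of configurations, $\mathrm{Pre}^*(C)$ is the least set $W\supseteq C$ such that

$$S\times\{r\sigma\}\subseteq W\ \Longrightarrow\ (p,l\sigma)\in W$$

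for all rules $p,l\to S,r$ and substitutions $\sigma$. (The definition in [1] takes the union of the finite stages of this closure. That is the same set, because $S$ is finite.)

An *alternating tree automaton* has transitions $q\xrightarrow{a}Q_1\cdots Q_m$, where the $Q_i$ are sets of states. It accepts $a(t_1,\dots,t_m)$ from $q$ if, for some such transition, it accepts each $t_i$ from every state in $Q_i$. If its states include $P$, it *recognizes* the set of configurations $(p,t)$ such that $t$ is accepted from $p$.

Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Input sizes count ranks in unary.

> **Theorem 1** ([1, Theorem 1]). Given an alternating ordered tree-pushdown system of order $n$ and an alternating tree automaton recognizing $C$, one can build an automaton recognizing $\mathrm{Pre}^*(C)$ in $n$-fold exponential time.

Our proof gives time $\exp_n(O(L^2))$ on inputs of size $L$.

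### Previous work

To my knowledge, the only published proof of Theorem 1 is the original one [1, Section 3.1 and Appendix A]; see also the earlier note [2]. It extends the saturation method for pushdown systems [3, 4], collapsible pushdown systems [5] and their ordered multi-stack version [6]. It adds states and transitions to the target automaton. It then proves the transitions sound with respect to a meaning assigned to the states, in the style of Hague and Ong [7].

Ordered tree-pushdown systems can also be translated into recursion schemes [1], for which Parys [8] gave a simple reachability algorithm. That route is longer. The translation takes several steps, the first of exponential cost, and the algorithm decides a question about one initial term rather than building an automaton.

### What is new

The contribution is the proof, all of which is in Sections 2 and 3. It uses no external results and has two steps.

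1. **A normal form without lookahead (Lemma 2).** A deep rule is cut in two before any automaton is built. The two halves exchange actual trees, so the cut is correct by unfolding a definition.
2. **One closure condition (Theorem 3).** Every closed transition table accepts all true atoms. The table of all semantically valid transitions is closed. Hence the least closed table accepts exactly the true atoms.

This removes the case analysis and the auxiliary apparatus of the original proof.

| | Proof in [1] | This proof |
|---|---|---|
| Kinds of transition to prove sound | five: target, pattern, shallow, and two for deep rules | one |
| Meaning of states | four cases | one formula |
| Right-hand sides | alternating run trees on open terms, with unions over the occurrences of each variable | one label per subterm |
| Preliminary assumptions | ordered automaton, no transitions into initial states, children sorted by order | none |

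The normal form also yields a one-paragraph Myhill–Nerode proof of regularity alone (Section 4.1).

Several ingredients are inherited. The nested sets of Section 3 and their meaning are a uniform version of the states that [1] creates for deep rules. As in every saturation method, the algorithm computes a least fixed point. Deterministic subset automata were used to handle non-linear right-hand sides by Nagaya and Toyama [9]. Without parameters, our basic clauses are sorted monadic shallow linear Horn clauses [10], a class extended to higher types in [11].

## 2. Removing the lookahead

Each *predicate* $q$ has a fixed number $j\ge0$ of parameters. An *atom* is an expression

$$q(u;\,v_1,\dots,v_j)\qquad\text{with }\operatorname{ord}(v_i)>\operatorname{ord}(u)\text{ for all }i,$$

where the *subject* $u$ and the *parameters* $v_i$ are terms. We write $q(u)$ if $j=0$.

A *clause* $H\leftarrow B$ consists of a linear atom $H$, the *head*, and a finite set $B$ of atoms, the *body*. All variables of the body must occur in the head. A *program* is a finite set of clauses. Its *true* atoms form the least set of variable-free atoms that contains $H\sigma$ whenever it contains all of $B\sigma$, for every clause $H\leftarrow B$ and substitution $\sigma$.

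A clause is *basic* if it has the form

$$q(a(\bar x);\,\bar z)\leftarrow B,$$

where $a$ is a letter and $\bar x,\bar z$ are variables, necessarily distinct.

> **Lemma 2.** From the input of Theorem 1 one can construct a program of basic clauses such that, for all $p\in P$ and all trees $t$, the atom $p(t)$ is true if and only if $(p,t)\in\mathrm{Pre}^*(C)$.

*Proof.* Take as predicates the control locations and a fresh copy $\hat q$ of each state $q$ of the automaton. Start with the clauses

$$
\begin{array}{ll}
\hat q(a(\bar x))\leftarrow\{\hat q'(x_i): 1\le i\le m,\ q'\in Q_i\} & \text{for each transition } q\xrightarrow{a}Q_1\cdots Q_m,\\[2pt]
p(a(\bar x))\leftarrow\{\hat p(a(\bar x))\} & \text{for each } p\in P \text{ and letter } a,\\[2pt]
p(l)\leftarrow\{q(r):q\in S\} & \text{for each rule } p,l\to S,r.
\end{array}
$$

In the first two lines, take one clause for each choice of orders of the variables $\bar x$. These clauses restate the definitions of acceptance and of $\mathrm{Pre}^*(C)$, so the required equivalence holds. We now make them basic by two kinds of cut.

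*Lookahead.* Consider a deep rule with lookahead $v$, and write its left-hand side as $l[v]$. Let $\bar z$ list the variables of $r$ that do not occur in $v$. Each of them is one of the $u_i$, so by the ordering condition it has order greater than $\operatorname{ord}(v)$. Take a fresh predicate $g$ and a fresh variable $w$ of order $\operatorname{ord}(v)$. Replace the clause $p(l[v])\leftarrow B$ by

$$p(l[w])\leftarrow\{g(w;\bar z)\},\qquad g(v;\bar z)\leftarrow B.$$

*Patterns.* Now, in every head, each non-variable child $u$ of the root of the subject shares no variable with the body. Replace such a $u$ by a fresh variable $w$ of the same order. For a fresh predicate $f$, add $f(w)$ to the body and add the clause $f(u)\leftarrow\emptyset$. This preserves the property just stated, so we can repeat it until all clauses are basic.

In either cut, the fresh predicate has one defining clause and one use. Unfolding that use gives back the replaced clause, because by linearity the variables of the removed subterm occur nowhere else in the head. So no cut changes the truth of atoms over the earlier predicates. ∎

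There is at most one cut per node of a left-hand side. On inputs of size $L$, the program therefore has $O(L)$ predicates and at most $n^{L}L^{O(1)}$ clauses, each of size $O(L)$.

*Example.* Popping the second of three ordered stacks is the deep rule $p,\ a(x,b(y),z)\to\{q\},\ a(\bot,y,z)$. It becomes

$$p(a(x,w,z))\leftarrow\{g(w;z)\},\qquad g(b(y);z)\leftarrow\{q(a(\bot,y,z))\}.$$

## 3. The automaton

Fix a program of basic clauses. Let $N\ge2$ bound the numbers of letters and predicates, their arities, and the size of each clause.

Define tests and values of order $k$ for $k=n,n-1,\dots,1$ in turn.

* A *test of order $k$* is a pair $(q,\bar e)$, where $q$ is a predicate and $\bar e$ lists one value of order greater than $k$ for each parameter of $q$.
* A *value of order $k$* is a set of tests of order $k$, tagged with $k$.

The set $D$ of all values is finite.

A *table* $\delta$ assigns to each letter $a$ and each $\bar d\in D^{\operatorname{rank}(a)}$ a value $\delta_a(\bar d)$ of order $\operatorname{ord}(a)$. Tables are compared by entrywise inclusion. A table is a deterministic bottom-up automaton, which evaluates trees by $\delta(a(\bar t))=\delta_a(\delta(\bar t))$. We say that $\delta$ *accepts* the variable-free atom $q(t;\bar s)$ if $(q,\delta(\bar s))\in\delta(t)$.

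> **Theorem 3.** There is a table that accepts exactly the true atoms. It can be computed in time polynomial in $\exp_n(4N^2)$ and the number of clauses.

### Closed tables

Let $U$ be a set of terms closed under subterms. A *$\delta$-labelling* of $U$ is a map $\lambda$ that gives each term of $U$ a value of the same order and satisfies

$$\lambda(b(\bar u))\subseteq\delta_b(\lambda(\bar u))\qquad\text{for all } b(\bar u)\in U.$$

A $\delta$-labelling *of a clause* $q(a(\bar x);\bar z)\leftarrow B$ is a $\delta$-labelling of the set consisting of $\bar x$, $\bar z$ and all subterms occurring in $B$.

The table $\delta$ is *closed* if every $\delta$-labelling $\lambda$ of every clause $q(a(\bar x);\bar z)\leftarrow B$ satisfies

$$
\Big[\,(q',\lambda(\bar v))\in\lambda(u)\ \text{ for all } q'(u;\bar v)\in B\,\Big]
\ \Longrightarrow\
(q,\lambda(\bar z))\in\delta_a(\lambda(\bar x)).
\tag{C}
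$$

Since the head is an atom, $(q,\lambda(\bar z))$ is indeed a test of order $\operatorname{ord}(a)$.

> **Lemma 4.** A closed table $\delta$ accepts every true atom.

*Proof.* It suffices to show, for each clause $H\leftarrow B$ and substitution $\sigma$, that if $\delta$ accepts all of $B\sigma$ then it accepts $H\sigma$. This is exactly (C) for the $\delta$-labelling $\lambda(u)=\delta(u\sigma)$. ∎

### The table of valid transitions

For a tree $t$ and a value $d$, define $t\models d$ by downward induction on the order of $d$:

> $t\models d$ if $t$ and $d$ have the same order, and $q(t;\bar s)$ is true whenever $(q,\bar e)\in d$ and $\bar s\models\bar e$.

Define a table $\gamma$, used only in the proof:

> $\gamma_a(\bar d)$ is the set of tests $(q,\bar e)$ of order $\operatorname{ord}(a)$ such that $q(a(\bar t);\bar s)$ is true whenever $\bar t\models\bar d$ and $\bar s\models\bar e$.

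By these definitions, if $\bar t\models\bar d$, then $a(\bar t)$ satisfies every value of order $\operatorname{ord}(a)$ contained in $\gamma_a(\bar d)$. Induction on terms therefore gives, for every $\gamma$-labelling $\lambda$ of a set $U$,

$$
x\sigma\models\lambda(x)\text{ for all variables }x\in U
\ \Longrightarrow\
u\sigma\models\lambda(u)\text{ for all }u\in U.
\tag{S}
$$

> **Lemma 5.** The table $\gamma$ is closed.

*Proof.* Let $\lambda$ be a $\gamma$-labelling of $q(a(\bar x);\bar z)\leftarrow B$ that satisfies the premise of (C). Let $\bar t\models\lambda(\bar x)$ and $\bar s\models\lambda(\bar z)$. We must show that $q(a(\bar t);\bar s)$ is true.

The variables $\bar x,\bar z$ are distinct, so there is a substitution $\sigma$ with $\bar x\sigma=\bar t$ and $\bar z\sigma=\bar s$. Let $q'(u;\bar v)\in B$. By (S), we have $u\sigma\models\lambda(u)$ and $\bar v\sigma\models\lambda(\bar v)$. Since $(q',\lambda(\bar v))\in\lambda(u)$, the atom $q'(u\sigma;\bar v\sigma)$ is true. Thus all of $B\sigma$ is true, and so is the head $q(a(\bar t);\bar s)$. ∎

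### Proof of Theorem 3

*Algorithm.* Start with the table $\delta$ whose entries are all empty. While some $\delta$-labelling of a clause violates (C), add the missing test to the entry $\delta_a(\lambda(\bar x))$.

*Correctness.* The final table is closed, so by Lemma 4 it accepts every true atom.

For the converse, the inclusion $\delta\subseteq\gamma$ holds throughout. Indeed, while it holds, every $\delta$-labelling is a $\gamma$-labelling, so by Lemma 5 the added test lies in $\gamma_a(\lambda(\bar x))$. Consequently $t\mapsto\delta(t)$ is a $\gamma$-labelling of the set of all trees, and (S) gives $t\models\delta(t)$ for every tree $t$. If $\delta$ accepts $q(t;\bar s)$, then $(q,\delta(\bar s))\in\delta(t)$, $t\models\delta(t)$ and $\bar s\models\delta(\bar s)$. Hence $q(t;\bar s)$ is true.

*Time.* Let $c_j$ be one plus the number of values of the $j$ highest orders, so that $c_0=1$. There are at most $Nc_j^N$ tests of order $n-j$. Hence

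$$c_{j+1}\le c_j+2^{Nc_j^N}\le 2^{2Nc_j^N}.$$

For $y_j=4N^2c_j^N$ this gives $y_{j+1}\le 4N^2\,2^{y_j/2}\le 2^{y_j}$, and so $y_n\le E:=\exp_n(4N^2)$.

A table therefore has at most $E$ entries, each with at most $E$ tests, and the algorithm makes at most $E^2$ additions. Each search for a violation tries at most $|D|^N\le E$ maps $\lambda$ per clause. ∎

### Proof of Theorem 1

Apply Theorem 3 to the program of Lemma 2, with $L\le N=O(L)$. Since $n^L\le|D|^N\le E$, the total time is polynomial in $E$, hence at most $\exp_n(O(L^2))$. Writing $p$ for the parameterless test $(p,())$, we have

$$(p,t)\in\mathrm{Pre}^*(C)\iff p\in\delta(t).$$

To put this automaton in the format of Section 1, take the state set $D\uplus P$. For each letter $a$ and tuple $\bar d$, add a transition $\xrightarrow{a}\{d_1\}\cdots\{d_m\}$ from the state $\delta_a(\bar d)$ and from every $p\in P$ with $p\in\delta_a(\bar d)$. A tree $t$ is accepted from $d\in D$ exactly when $\delta(t)=d$. It is therefore accepted from $p$ exactly when $p\in\delta(t)$. ∎

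## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1 Regularity alone

If no time bound is wanted, Section 3 can be replaced by one induction that uses no tests, tables or meanings of states. The argument follows the pattern of Milner's context lemma [12] and Howe's method [13].

Fix a program of basic clauses. For trees of the same order, write $t\sim t'$ if the atoms $q(t;\bar s)$ and $q(t';\bar s)$ have the same truth value for all $q$ and $\bar s$.

> **Proposition 6.** The relation $\sim$ is a congruence of finite index. Hence $\{t: p(t)\text{ is true}\}$ is regular for every parameterless predicate $p$.

*Proof.* Let $\approx$ be the least relation that contains $\sim$ and such that $\bar t\approx\bar t'$ implies $a(\bar t)\approx a(\bar t')$. It is reflexive and symmetric, and it relates only trees of the same order. We claim:

> If $q(t;\bar s)$ is true, $t\approx t'$ and $\bar s\approx\bar s'$, then $q(t';\bar s')$ is true.

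We use induction on the derivation of $q(t;\bar s)$. Let its last step apply $q(a(\bar x);\bar z)\leftarrow B$ with the substitution $\sigma$. There is a tuple $\bar t'$ with $\bar x\sigma\approx\bar t'$ and $a(\bar t')\sim t'$: take $\bar x\sigma$ if $t\sim t'$, and the children of $t'$ otherwise. Let $\sigma'$ send $\bar x$ to $\bar t'$ and $\bar z$ to $\bar s'$. Then $u\sigma\approx u\sigma'$ for every term $u$ in $B$, so all of $B\sigma'$ is true by the induction hypothesis. Hence $q(a(\bar t');\bar s')$ is true. Since $a(\bar t')\sim t'$, so is $q(t';\bar s')$.

Taking $\bar s'=\bar s$ shows that $\approx$ equals $\sim$, so $\sim$ is a congruence. The claim also shows that the truth of $q(t;\bar s)$ depends on $\bar s$ only through the classes of its components. So the class of a tree of order $k$ is determined by a set of pairs, each consisting of a predicate and a tuple of classes of orders above $k$. By downward induction on $k$, there are finitely many classes. ∎

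### 4.2 The number of states

The alternating automaton of [1] has only $(n-1)$-fold exponentially many states. The table $\delta$ of Theorem 3 gives this bound too.

Take as states all tests, together with new states $o_1,\dots,o_n$. There are at most $n+\exp_{n-1}(4N^2)$ of them. For a value $d$ of order $k$, put $d^+=d\cup\{o_k\}$. Take the transitions

$$\theta\xrightarrow{a}d_1^+\cdots d_m^+\qquad\text{for all }\theta\in\delta_a(\bar d)^+.$$

By induction on trees, $t$ is accepted from every state of $\delta(t)^+$. A second induction, using $\delta\subseteq\gamma$, shows that a tree accepted from every state of $d^+$ satisfies $d$. Hence $t$ is accepted from the test $p$ exactly when $p(t)$ is true.

### 4.3 Letters of order 0

The preliminaries of [1] allow letters of order 0, although its construction treats lookahead of orders $1,\dots,n$ only. Our proof covers such letters as well. In the program of Lemma 2, an atom whose subject has order 0 has no parameters, so it suffices to give order 0 the parameterless tests. This adds at most $2^N$ values and leaves the argument and the time bound unchanged.
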